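\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thm}{\sc{Theorem}}[section]
\newtheorem{prop}[thm]{\sc{Proposition}}
\newtheorem{lem}[thm]{\sc{Lemma}}
\newtheorem{cor}[thm]{\sc{Corollary}}
\renewcommand{\proofname}{\sc{Proof}}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{$\mathrm{(\theenumi)}$}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tp}{{}^{t}}

\begin{document}

\title{A short proof of the product formula for quantum $b$-functions
of commutative parabolic type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a case-free proof of Kamita's formula for the quantum
$b$-function of a regular prehomogeneous vector space of commutative
parabolic type. The linear factors are read off from the antipode, and no
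explicit expression of the relative invariant is needed.
The classical formula follows on setting $q=1$.
\end{abstract}

\section{Introduction}

A prehomogeneous vector space of commutative parabolic type is the
nilradical of a parabolic subalgebra of a simple Lie algebra
$\mathfrak{g}$, and so it can be studied by means of $U_q(\mathfrak{g})$.
Kamita, Morita and Tanisaki \cite{KMT} deformed its coordinate algebra
to a subalgebra $\A$ of $U_q(\mathfrak{g})$.
In the regular case the basic relative invariant $f$ deforms to an element
$f_q \in \A$, whose $b$-function was determined by Kamita \cite{K1}.
Our purpose is to give a simpler proof of his result.

Recall that the classical $b$-function is defined by
$\tp f(\partial) f^{s+1} = b(s) f^s$.
The quantum operator $\tp f_q(\partial)$ is the adjoint of left
multiplication by $f_q$ for a bilinear form on $\A$ coming from the
Drinfeld pairing (see Section \ref{sec-operators}).
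Put $q_0 = q^2$ in types $B$ and $C$, put $q_0 = q$ in the other types,
and write $[n]_t = (t^n - t^{-n})/(t - t^{-1})$.

\begin{thm}[Kamita \cite{K1}]\label{main}
Let $b(s)$ be a non-zero multiple of $\prod_{p=1}^r (s + a_p)$.
Then $\tp f_q(\partial) f_q^{s+1} = b_q(s) f_q^s$ for all
$s \in \mathbb{Z}_{\ge 0}$, where
\[
b_q(s) = c \prod_{p=1}^r q_0^{s + a_p - 1} [s + a_p]_{q_0}
\]
and $c \in \mathbb{C}(q)^{\times}$ is independent of $s$.
\end{thm}

Our proof has two steps. Inserting a parameter $z$ in the adjoint action,
we attach a polynomial in $z$ to each irreducible component of $\A$.
Its constant term is $1$, and its leading coefficient is given by the
antipode. Along a chain of components from $1$ to $f_q$ each polynomial
divides the next and the degree rises by one, so these two coefficients
determine all the factors (Section \ref{sec-poly}).
The Chevalley involution then shows that $b_q(s)$ is proportional to the
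value of the last polynomial at $z = q_0^{2s+2}$ (Section \ref{sec-b}).

The proof in \cite{K1} treats six families separately, using explicit
expressions of $f_q$ and of its derivatives. Type $A$ had been settled by
Noumi, Umeda and Wakayama \cite{NUW}.
For $q=1$ a uniform formula is due to Muller, Rubenthaler and Schiffmann
\cite{MRS}. Kamita \cite{K2} reproved it using extensions of universal
generalized Verma modules, differential operators on the group and
restricted roots. A quantum version of that method is announced in
\cite{K3}; we do not know of a published proof.

Two of our ingredients are borrowed. The realization of dual Verma modules
by a twisted adjoint action goes back to Joseph and Letzter \cite{JL}.
Our polynomials are $q$-analogues of the eigenvalues of the contravariant
form studied by Wallach \cite{Wallach} and Faraut and Kor\'anyi \cite{FK},
which Wachi \cite{Wachi} expressed through $b$-functions; for related
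quantum results in type $A$ see Shklyarov and Zhang \cite{SZ}.
What we add is the short way of factoring these polynomials and of
comparing them with $b_q$. Apart from textbook material, we quote only the
description of $\A$ as a module which is needed to define $f_q$.
No result proved in \cite{K1} is used.

\section{Quantized enveloping algebra}

Let $\mathfrak{g} = \mathfrak{n}^- \oplus \mathfrak{h} \oplus
\mathfrak{n}^+$ be a complex simple Lie algebra with positive roots
$\Phi^+$, simple roots $\{\alpha_i\}_{i \in I_0}$ and Chevalley basis
$\{x_\alpha\}$. Let $\rho$ be half the sum of the positive roots.
The invariant form $(\ ,\ )$ is normalized so that short roots have square
length $2$. Put $d_i = (\alpha_i, \alpha_i)/2$ and $q_i = q^{d_i}$.

We use the conventions of \cite{K1}. The $\mathbb{C}(q)$-algebra
$U = U_q(\mathfrak{g})$ is generated by $E_i$, $F_i$ and commuting
invertible elements $K_i$ $(i \in I_0)$, subject to the quantum Serre
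relations and
\begin{gather*}
K_i E_j K_i^{-1} = q^{(\alpha_i, \alpha_j)} E_j, \qquad
K_i F_j K_i^{-1} = q^{-(\alpha_i, \alpha_j)} F_j, \\
[E_i, F_j] = \delta_{ij} \frac{K_i - K_i^{-1}}{q_i - q_i^{-1}}.
\end{gather*}
It is a Hopf algebra in which the $K_i$ are group-like and
\begin{align*}
\Delta(E_i) &= E_i \otimes K_i^{-1} + 1 \otimes E_i, &
S(E_i) &= -E_i K_i, \\
\Delta(F_i) &= F_i \otimes 1 + K_i \otimes F_i, &
S(F_i) &= -K_i^{-1} F_i.
\end{align*}
We write $\Delta(u) = \sum u_{(1)} \otimes u_{(2)}$ and
$\ad(u) v = \sum u_{(1)} v S(u_{(2)})$.
Let $U^+$, $U^-$, $U^0$ be the subalgebras generated by the $E_i$,
the $F_i$, the $K_i^{\pm 1}$ respectively.
For $\mu = \sum m_i \alpha_i$ put $K_\mu = \prod K_i^{m_i}$, and let
$U^{\pm}_{\pm\mu}$ be the weight spaces of $U^\pm$.

Let $u \mapsto \tp u$ be the antiautomorphism which fixes $K_i$ and
exchanges $E_i$ with $F_i$. We use the same symbol for its classical
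counterpart. The Chevalley involution is the automorphism $\omega$ with
$\omega(E_i) = -F_i$, $\omega(F_i) = -E_i$, $\omega(K_i) = K_i^{-1}$.
Then $\sigma(y) = \tp \omega(y)$ is the involutive antiautomorphism of
$U^-$ with $\sigma(F_i) = -F_i$. We have
\begin{equation}\label{antipode}
K_\mu S(y) = q^{\kappa(\mu)} \sigma(y) \quad (y \in U^-_{-\mu}),
\qquad \text{where } \kappa(\mu) = (\rho, \mu) - \tfrac12 (\mu, \mu).
\end{equation}
Indeed, this holds for $y = F_i$, and it passes to products because
$\kappa(\mu + \nu) = \kappa(\mu) + \kappa(\nu) - (\mu, \nu)$.

Put $c_i = (q_i^{-1} - q_i)^{-1}$. The Drinfeld pairing is the bilinear
form $\tau$ on $U^0 U^- \times U^0 U^+$ determined by
\begin{gather*}
\tau(y, x x') = \tau(\Delta(y), x' \otimes x), \qquad
\tau(y y', x) = \tau(y \otimes y', \Delta(x)), \\
\tau(K_i, K_j) = q^{-(\alpha_i, \alpha_j)}, \quad
\tau(F_i, E_j) = \delta_{ij} c_i, \quad
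\tau(F_i, K_j) = \tau(K_i, E_j) = 0.
\end{gather*}

\begin{lem}[see Jantzen {\cite[Chapters 6 and 8]{Jantzen}}]\label{standard}
\leavevmode
\begin{enumerate}
\item The pairing $\tau$ is perfect on $U^-_{-\mu} \times U^+_{\mu}$ and
zero on $U^-_{-\mu} \times U^+_{\nu}$ for $\mu \ne \nu$. Moreover
$\tau(K_\nu y, x) = \tau(y, x)$ for $y \in U^-$, $x \in U^+$.
\item There are linear operators $r_i$, $r'_i$ on $U^-$ with
$r_i(F_j) = r'_i(F_j) = \delta_{ij}$ such that, for
$y \in U^-_{-\mu}$ and $y' \in U^-_{-\nu}$,
\begin{align*}
r_i(y y') &= q^{(\alpha_i, \mu)} y \, r_i(y') + r_i(y) y', \\
r'_i(y y') &= y \, r'_i(y') + q^{(\alpha_i, \nu)} r'_i(y) y'.
\end{align*}
\item For $y \in U^-$ and $x \in U^+$,
\[
\tau(y, E_i x) = c_i \, \tau(r_i(y), x), \qquad
\tau(y, x E_i) = c_i \, \tau(r'_i(y), x).
\]
\item $\ad(E_i) y = [E_i, y] K_i = c_i \, (r'_i(y) - K_i r_i(y) K_i)$
for $y \in U^-$.
\end{enumerate}
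\end{lem}

We also need the classical limit (see \cite[Sections 3.3 and 3.4]{HK}).
Let $R \subset \mathbb{C}(q)$ be the ring of functions regular at $q=1$,
and let $U_R$ be the $R$-subalgebra generated by the $E_i$, $F_i$,
$K_i^{\pm 1}$ and $(K_i - 1)/(q-1)$. The $R$-algebras $U_R \cap U^+$ and
$U_R \cap U^-$ are generated by the $E_i$ and the $F_i$ respectively.
There is a surjective homomorphism $U_R \to U(\mathfrak{g})$,
$u \mapsto \bar u$, with kernel $(q-1) U_R$, such that
$\bar E_i = x_{\alpha_i}$, $\bar F_i = x_{-\alpha_i}$ and $\bar K_i = 1$.

\section{Coordinate algebras of commutative parabolic type}
\label{sec-coordinate}

Fix $i_0 \in I_0$ such that $\alpha_{i_0}$ has coefficient $1$ in the
highest root, and put $I = I_0 \setminus \{i_0\}$.
Let $\varpi$ be the fundamental weight attached to $i_0$.
The root $\alpha_{i_0}$ is long, so $q_{i_0} = q_0$.
For $\mu = \sum m_i \alpha_i$ we call $m_{i_0}$ the degree of $\mu$, and
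also of the elements of $U^{\pm}_{\pm \mu}$.
The roots have degrees $-1$, $0$, $1$, and accordingly
$\mathfrak{g} = \mathfrak{n}_I^- \oplus \mathfrak{l}_I \oplus
\mathfrak{n}_I^+$ with $\mathfrak{n}_I^\pm$ commutative.
We identify $\mathbb{C}[\mathfrak{n}_I^+]$ with $U(\mathfrak{n}_I^-)$ by
the invariant form.

Put $\gamma_1 = \alpha_{i_0}$, and let $\gamma_{p+1}$ be the lowest root of
degree $1$ orthogonal to $\gamma_1, \dots, \gamma_p$, as long as there is
one. This gives mutually orthogonal long roots $\gamma_1, \dots, \gamma_r$.
Put
\[
\Lambda = \Big\{ \sum_{p=1}^r m_p \gamma_p \ \Big| \ m_p \in \mathbb{Z},\
m_1 \ge \dots \ge m_r \ge 0 \Big\}, \qquad
\mu_p = \gamma_1 + \dots + \gamma_p .
\]
By Schmid \cite{Schmid} the $\mathfrak{l}_I$-module $U(\mathfrak{n}_I^-)$
is multiplicity free, with highest weights $-\mu$ $(\mu \in \Lambda)$.
We assume throughout that the prehomogeneous vector space
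$\mathfrak{n}_I^+$ is regular. Then $\mu_r = 2\varpi$, and the
corresponding component is spanned by the basic relative invariant $f$,
which has degree $r$ (see \cite{Wachi}).

Let $w_0$ and $w_I$ be the longest elements of the Weyl groups of
$\mathfrak{g}$ and $\mathfrak{l}_I$. Extend a reduced expression of
$w_I w_0$ to one of $w_0$. It orders $\Phi^+$ so that the roots of degree
$1$ come first, and it defines Lusztig's root vectors
$Y_\beta \in U_R \cap U^-_{-\beta}$. Each $\bar Y_\beta$ is a non-zero
multiple of $x_{-\beta}$, and the ordered monomials in the $Y_\beta$ form a
basis of $U^-$. Those involving only roots of degree $1$ span a subalgebra
$\A = U_q(\mathfrak{n}_I^-)$, which contains $F_{i_0}$
(see \cite[Chapter 8]{Jantzen}). Every other monomial ends with a root
vector of degree $0$, so
\begin{equation}\label{pbw}
U^- = \A + \sum_{i \in I} U^- F_i .
\end{equation}
The part of $\A$ of degree $m$ is denoted by $\A^m$. For $m \ge 1$ we have
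$\A^m = \A^1 \A^{m-1}$.
Let $U_I$ be the Hopf subalgebra generated by $E_i$, $F_i$, $K_i^{\pm 1}$
$(i \in I)$, and put $U_q(\mathfrak{l}_I) = U_I U^0$.

\begin{prop}[see \cite{KMT}]\label{decomposition}
The algebra $\A$ is stable under $\ad U_q(\mathfrak{l}_I)$, and
$\A = \bigoplus_{\mu \in \Lambda} V_\mu$, where $V_\mu$ is irreducible with
highest weight $-\mu$.
\end{prop}

The second assertion is Schmid's theorem again, because $\A^m$ has the
same character as its classical counterpart.
By definition $f_q$ is a basis of the one-dimensional module
$V_{2\varpi}$.

Put $\A_R = \A \cap U_R$. The monomial basis shows that $\A_R$ is mapped
onto $U(\mathfrak{n}_I^-)$, and that every non-zero element of $\A$ has a
scalar multiple in $\A_R$ with non-zero image.
Rescaling $f_q$ affects only the constant in Theorem \ref{main}, so we may
assume that $f_q \in \A_R$ and $\bar f_q = f$.

\section{$q$-difference operators and the twisted adjoint action}
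\label{sec-operators}

Following \cite{K1}, we define a bilinear form on $\A$ and operators
$\tp g(\partial)$ $(g \in \A)$ on $\A$ by
\[
\langle v, v' \rangle = (q^{-1} - q)^{\deg v} \, \tau(v, \tp v'), \qquad
\langle \tp g(\partial) v, v' \rangle = \langle v, g v' \rangle
\]
for homogeneous $v, v' \in \A$. To see that these operators exist, define
a representation $D$ of $U^+$ on $U^-$ by
\[
\tau(D(x) y, x') = \tau(y, x' x) \qquad (x, x' \in U^+,\ y \in U^-).
\]
Thus $D(E_i) = c_i r'_i$ by Lemma \ref{standard} (iii).

\begin{lem}\label{operators}
\leavevmode
\begin{enumerate}
\item For $i \in I$ we have $r_i = 0$ and $D(E_i) = \ad(E_i)$ on $\A$.
\item The form $\langle\ ,\ \rangle$ is non-degenerate, $\A$ is stable
under $D(U^+)$, and
$\tp g(\partial) = (q^{-1} - q)^{m} D(\tp g)$ for $g \in \A^m$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $v \in \A$ we have $\ad(E_i) v \in U^-$. By Lemma \ref{standard}
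(iv) the element $K_i r_i(v) K_i$ therefore lies in
$U^- \cap U^- K_i^2 = 0$. Both claims follow.

(ii) Let $N^\perp \subset U^-$ be the annihilator of the right ideal
$N = \sum_{i \in I} E_i U^+$. It is stable under $D(U^+)$, and it contains
$\A$ by (i). By \eqref{pbw} we have $U^+ = \tp \A + N$, so $\tau$ embeds
each weight space of $N^\perp$ in the dual of the corresponding weight
space of $\tp \A$. Counting dimensions, we see that $N^\perp = \A$ and that
the form is non-degenerate. The last formula follows from
$\tau(v, \tp (g v')) = \tau(D(\tp g) v, \tp v')$.
\end{proof}

In particular the highest weight vectors of $\A$ are the weight vectors
killed by all $r'_i$ $(i \in I)$. By Lemma \ref{standard} (ii) they are
closed under multiplication. By Lemma \ref{standard} (iii) every highest
weight vector $h$ satisfies
\begin{equation}\label{two-sided}
\tau(h, E_i U^+) = \tau(h, U^+ E_i) = 0 \qquad (i \in I).
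\end{equation}

Let $z$ be an indeterminate. Since $\Delta(U^-) \subset U \otimes U^-$ and
the degree is additive, the formula
\begin{equation}\label{twisted}
\pi_z(y) v = \sum z^{\deg y_{(2)}} \, y_{(1)} \, v \, S(y_{(2)})
\end{equation}
defines a representation of $U^-$ on $U[z]$. Put $z_{i_0} = z$ and
$z_i = 1$ for $i \in I$. Then
\begin{equation}\label{generators}
\pi_z(F_i) v = F_i v - z_i \, q^{-(\alpha_i, \mu)} v F_i
\qquad (v \in U^-_{-\mu}).
\end{equation}
This representation preserves $\A[z]$, because $F_{i_0} \in \A$ and
$\pi_z(F_i) = \ad(F_i)$ for $i \in I$.

\begin{prop}\label{module}
For $n \in \mathbb{Z}$ the space $\A$ becomes a $U$-module $M_n$ if we put
\[
x \cdot v = D(x) v, \qquad
y \cdot v = q_0^{-n \deg y} \, \pi_{q_0^{2n}}(y) v, \qquad
K_i \cdot v = q^{(\alpha_i, n\varpi - \mu)} v
\]
for $x \in U^+$, homogeneous $y \in U^-$ and $v \in \A \cap U^-_{-\mu}$.
The subalgebra $U_I$ acts on $M_n$ by $\ad$.
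\end{prop}

\begin{proof}
The Serre relations hold because $D$ and $\pi_z$ are representations, and
the relations for conjugation by $K_i$ hold by weights.
Lemma \ref{standard} (ii) gives
\[
r'_i(F_j v) = F_j r'_i(v) + \delta_{ij} q^{(\alpha_i, \mu)} v, \qquad
r'_i(v F_j) = \delta_{ij} v + q^{(\alpha_i, \alpha_j)} r'_i(v) F_j .
\]
Hence by \eqref{generators}
\[
[r'_i, \pi_z(F_j)] \, v =
\delta_{ij} \big( q^{(\alpha_i, \mu)} - z_i \, q^{-(\alpha_i, \mu)} \big) v .
\]
For $z = q_0^{2n}$ we have $z_i = q^{2(\alpha_i, n\varpi)}$, and
multiplication by $c_i q^{-(\alpha_j, n\varpi)}$ gives the relation for
$[E_i, F_j]$. The last assertion follows from Lemma \ref{operators} (i)
and \eqref{generators}.
\end{proof}

\section{Polynomials attached to irreducible components}\label{sec-poly}

Consider the weight-preserving linear map
\[
T_z : \A \longrightarrow \A[z], \qquad T_z(g) = \pi_z(g) 1 .
\]
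Since $U_I$ acts on $1 \in M_n$ by the counit, we have for $u \in U_I$
\[
(\ad(u) g) \cdot 1 = \sum u_{(1)} g S(u_{(2)}) \cdot 1
= u \cdot (g \cdot 1) = \ad(u) (g \cdot 1).
\]
Thus $T_z$ commutes with $\ad(U_I)$ at the infinitely many values
$z = q_0^{2n}$, and hence identically. As $\A$ is multiplicity free,
there are polynomials $P_\mu(z) \in \mathbb{C}(q)[z]$ such that
\[
T_z(g) = P_\mu(z) \, g \qquad (g \in V_\mu).
\]

\begin{lem}\label{extreme}
Let $\mu \in \Lambda$ have degree $m$, and let $h$ be a highest weight
vector of $V_\mu$. Then $\sigma(h) = (-1)^m h$. The polynomial $P_\mu$ has
degree $m$, constant term $1$ and leading coefficient
$(-1)^m q^{\kappa(\mu)}$.
\end{lem}

\begin{proof}
We may assume $m > 0$. Write $\Delta(h) = \sum_\nu \Delta_\nu$ with
$\Delta_\nu \in K_\nu U^-_{-(\mu - \nu)} \otimes U^-_{-\nu}$, so that
$\Delta_0 = h \otimes 1$ and $\Delta_\mu = K_\mu \otimes h$. We have
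\[
\tau(\Delta_\nu, x' \otimes x) = \tau(h, x x')
\qquad (x \in U^+_\nu,\ x' \in U^+_{\mu - \nu}).
\]
If one of $\nu$, $\mu - \nu$ is non-zero of degree $0$, the right side
vanishes by \eqref{two-sided}, and so $\Delta_\nu = 0$ by Lemma
\ref{standard} (i). Hence all the terms other than $\Delta_0$ and
$\Delta_\mu$ have $0 < \deg \nu < m$.
By \eqref{twisted} and \eqref{antipode},
\[
P_\mu(z) \, h = h + (\text{terms in } z, \dots, z^{m-1})
+ z^m q^{\kappa(\mu)} \sigma(h).
\]
In particular $\sigma(h)$ is a multiple of $h$, and $\sigma^2 = 1$ gives
$\sigma(h) = \pm h$. To find the sign, scale $h$ so that $h \in \A_R$ and
$\bar h \ne 0$. At $q=1$ the map $\sigma$ becomes the antiautomorphism of
$U(\mathfrak{n}^-)$ which is $-1$ on $\mathfrak{n}^-$. Since
$\mathfrak{n}_I^-$ is commutative, it multiplies $\bar h$ by $(-1)^m$.
\end{proof}

\begin{cor}\label{central}
We have $\omega(f_q) = (-1)^r \, \tp f_q$, and $f_q$ commutes with $U^-$.
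\end{cor}

\begin{proof}
The first claim restates $\sigma(f_q) = (-1)^r f_q$.
For $i \in I$ we have $[F_i, f_q] = \ad(F_i) f_q = 0$.
Lemma \ref{extreme}, applied to the highest weight vector $F_{i_0} f_q$,
gives
\[
(-1)^{r+1} F_{i_0} f_q = \sigma(F_{i_0} f_q)
= \sigma(f_q) \sigma(F_{i_0}) = (-1)^{r+1} f_q F_{i_0}. \qedhere
\]
\end{proof}

From now on we define $a_1, \dots, a_r$ by
\begin{equation}\label{a}
a_p = \frac{1 + (\rho, \gamma_p^\vee)}{2}, \qquad
\gamma_p^\vee = \frac{2 \gamma_p}{(\gamma_p, \gamma_p)} .
\end{equation}
Thus $2a_p$ is a positive integer and
$q^{\kappa(\gamma_p)} = q_0^{2a_p - 2}$. We shall see that these are the
numbers in Theorem \ref{main}.

\begin{prop}\label{product}
$\displaystyle P_{2\varpi}(z) = \prod_{p=1}^r (1 - q_0^{2a_p - 2} z)$.
\end{prop}

\begin{proof}
Put $\mu_0 = 0$. Fix $1 \le p \le r$, and let $\pr$ be the projection of
$\A$ onto $V_{\mu_p}$. Since $\A^p = \A^1 \A^{p-1}$, there are
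$\nu \in \Lambda$, $y \in \A^1$ and $v \in V_\nu$ with $\pr(yv) \ne 0$.

We claim that $\nu = \mu_{p-1}$. Multiplication is a homomorphism of
$U_q(\mathfrak{l}_I)$-modules, so $V_{\mu_p}$ occurs in
$\A^1 \otimes V_\nu$. Every highest weight of this tensor product is the
sum of $-\nu$ and a weight of $\A^1$. Hence $\mu_p - \nu$ is a root of
degree $1$. It is also an integral combination of the orthogonal long roots
$\gamma_j$, so by its length it is one of them. Finally
$\mu_p - \gamma_j \in \Lambda$ only for $j = p$.

Applying $\pr$ to $T_z(yv) = \pi_z(y) T_z(v)$, we obtain
\[
P_{\mu_p}(z) \, \pr(yv) = P_{\mu_{p-1}}(z) \, \pr(\pi_z(y) v)
\quad \text{in } V_{\mu_p}[z].
\]
Therefore $P_{\mu_{p-1}}$ divides $P_{\mu_p}$. By Lemma \ref{extreme} the
quotient is $1 - q^{\kappa(\mu_p) - \kappa(\mu_{p-1})} z$, and
$\kappa(\mu_p) - \kappa(\mu_{p-1}) = \kappa(\gamma_p)$ by orthogonality.
As $P_0 = 1$ and $\mu_r = 2\varpi$, the proposition follows.
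\end{proof}

\section{The product formula for quantum $b$-functions}\label{sec-b}

\begin{thm}\label{explicit}
For $s \in \mathbb{Z}_{\ge 0}$ we have
$\tp f_q(\partial) f_q^{s+1} = b_q(s) f_q^s$, where
\[
b_q(s) = \langle f_q, f_q \rangle
\prod_{p=1}^r \frac{1 - q_0^{2(s + a_p)}}{1 - q_0^{2 a_p}}
\]
with $a_p$ as in \eqref{a}. Moreover $\langle f_q, f_q \rangle \ne 0$.
\end{thm}

\begin{proof}
Let $n \ge 1$ and $P = P_{2\varpi}$. By Corollary \ref{central} the element
$\tp f_q$ is central in $U^+$. Hence $D(\tp f_q) f_q^n$ is killed by
$D(E_i) = \ad(E_i)$ for $i \in I$. It has the weight of $f_q^{n-1}$, so by
multiplicity one
\[
D(\tp f_q) f_q^n = B_n f_q^{n-1} \qquad \text{for some }
B_n \in \mathbb{C}(q).
\]
Since $f_q$ is central in $U^-$ and has weight $-2\varpi$, formula
\eqref{generators} gives
\[
\pi_z(y) (f_q^k v) = f_q^k \, \pi_{q_0^{-2k} z}(y) v
\qquad (v \in \A,\ k \ge 0)
\]
for $y = F_i$, and hence for all $y \in U^-$. Take $v = 1$ and
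$z = q_0^{2n}$. As $\pi_1(F_i) 1 = 0$, we find that in $M_n$
\begin{equation}\label{shift}
F_i \cdot f_q^n = 0 \quad (i \in I_0), \qquad
f_q \cdot f_q^k = q_0^{-nr} P(q_0^{2(n-k)}) \, f_q^{k+1}.
\end{equation}

Thus $1 \in M_n$ has weight $n\varpi$ and is killed by all the $E_i$, while
$f_q^n \in M_n$ has weight $-n\varpi$ and is killed by all the $F_i$.
An element $u \in U$ of weight zero lies in $u_0 + \sum_i U E_i$ for some
$u_0 \in U^0$, and then $\omega(u) \in \omega(u_0) + \sum_i U F_i$.
Since $\omega(K_i) = K_i^{-1}$, the scalar by which $u$ acts on $1$ equals
the scalar by which $\omega(u)$ acts on $f_q^n$.

Take $u = \tp f_q \, f_q$. Then $\omega(u) = f_q \, \tp f_q$ by Corollary
\ref{central}. Using \eqref{shift} with $k = 0$ and $k = n-1$, we get
\[
u \cdot 1 = q_0^{-nr} B_1 P(q_0^{2n}), \qquad
\omega(u) \cdot f_q^n = q_0^{-nr} B_n P(q_0^{2}) \, f_q^n .
\]
Therefore
\[
B_n \, P(q_0^2) = B_1 \, P(q_0^{2n}).
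\]
Now $b_q(s) = (q^{-1} - q)^r B_{s+1}$ by Lemma \ref{operators}, and
$b_q(0) = \langle \tp f_q(\partial) f_q, 1 \rangle =
\langle f_q, f_q \rangle$. The formula follows from Proposition
\ref{product}.

Finally, the weight space of $\A$ containing $f_q$ lies in
$\mathbb{C}(q) f_q + \sum_{i \in I} \ad(F_i) \A$ by Proposition
\ref{decomposition}, and $\langle f_q, \ad(F_i) \A \rangle = 0$ for
$i \in I$ by \eqref{two-sided}. Non-degeneracy gives
$\langle f_q, f_q \rangle \ne 0$.
\end{proof}

It remains to compare $b_q(s)$ with $b(s)$. For $x \in \mathfrak{n}_I^+$
let $x(\partial)$ be the derivation of $U(\mathfrak{n}_I^-)$ sending
$y \in \mathfrak{n}_I^-$ to $(x, y)$. Extending $x \mapsto x(\partial)$ to
an algebra homomorphism on $U(\mathfrak{n}_I^+)$, we obtain the classical
operator $\tp f(\partial)$. Another normalization of the invariant form
would only multiply $b(s)$ by a constant.

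\begin{lem}\label{limit}
For $s \in \mathbb{Z}_{\ge 0}$ we have $b_q(s) \in R$ and
$b_q(s)|_{q=1} = b(s)$.
\end{lem}

\begin{proof}
Let $l \in \mathfrak{n}^+ \cap \mathfrak{l}_I$ act on
$U(\mathfrak{n}_I^-)$ by $\ad(l)$, and $x \in \mathfrak{n}_I^+$ by
$x(\partial)$. Since $[\ad(l), x(\partial)] = [l, x](\partial)$, this
defines a representation $\theta_1$ of $U(\mathfrak{n}^+)$, with
$\theta_1(\tp f) = \tp f(\partial)$. Similarly
$\theta(x) = (q^{-1} - q)^{\deg x} D(x)$ is a representation of $U^+$ on
$\A$, with $\theta(\tp f_q) = \tp f_q(\partial)$.
The element $\tp f_q$ is a non-commutative polynomial in the $E_i$ over
$R$. So it suffices to show that each $\theta(E_i)$ preserves $\A_R$ and
becomes $\theta_1(x_{\alpha_i})$ at $q=1$.

For $i \in I$ this follows from $\theta(E_i) v = [E_i, v] K_i$.
For $i_0$ we have $\theta(E_{i_0}) = [d_{i_0}]_q^{-1} r'_{i_0}$.
By Lemma \ref{standard} (ii) this operator preserves $\A_R$ and becomes a
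derivation of $U(\mathfrak{n}_I^-)$. That derivation sends
$x_{-\alpha_{i_0}}$ to
$d_{i_0}^{-1} = (x_{\alpha_{i_0}}, x_{-\alpha_{i_0}})$, and by weights it
kills the other root vectors of $\mathfrak{n}_I^-$.
Hence it is $x_{\alpha_{i_0}}(\partial)$.
\end{proof}

\begin{proof}[{\sc Proof of Theorem \ref{main}}]
Setting $q = 1$ in Theorem \ref{explicit}, we obtain
\[
b(s) = b(0) \prod_{p=1}^r \frac{s + a_p}{a_p}
\]
for all $s \in \mathbb{Z}_{\ge 0}$, hence as polynomials in $s$.
So the numbers \eqref{a} are, up to order, those of Theorem \ref{main}.
Since
\[
q_0^{s + a - 1} [s + a]_{q_0} = \frac{1 - q_0^{2(s+a)}}{1 - q_0^2},
\]
Theorem \ref{explicit} is the required formula, with the non-zero constant
\[
c = \langle f_q, f_q \rangle \prod_{p=1}^r
\big( q_0^{a_p - 1} [a_p]_{q_0} \big)^{-1}.
\]
In particular $b_q(s)$ is a polynomial of degree $r$ in $q_0^{2s}$ over
$\mathbb{C}(q)$.
\end{proof}

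The classification of the pairs $(\mathfrak{g}, i_0)$ has played no part in
the argument. For comparison we list the values of \eqref{a}, with the
vertices numbered as in \cite{K1}. They agree with the six computations
made there.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
(\mathfrak{g}, i_0) & r & (\rho, \gamma_p^\vee) & a_p \\ \hline
(A_{2n-1}, n) & n & 2p-1 & p \\
(B_n, 1) & 2 & 1,\ 2n-2 & 1,\ (2n-1)/2 \\
(C_n, n) & n & p & (p+1)/2 \\
(D_n, 1) & 2 & 1,\ 2n-3 & 1,\ n-1 \\
(D_{2n}, 2n) & n & 4p-3 & 2p-1 \\
(E_7, 1) & 3 & 1,\ 9,\ 17 & 1,\ 5,\ 9
\end{array}
\]

\end{document}
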